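\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{H_{\omega,L}(\mathcal X)}
\newcommand{\Ht}{\widetilde H_{\omega,L}(\mathcal X)}
\newcommand{\Hf}[1]{H^{#1}_{\mathrm{fin}}}
\newcommand{\BMO}{\mathrm{BMO}^M_{\rho,L}(\mathcal X)}
\newcommand{\MM}{\mathcal M^M_\omega(\mathcal X)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Duality for Orlicz-Hardy Spaces\\
under Davies-Gaffney Estimates}
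\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification}. Primary 42B35; Secondary 42B30.}
\footnotetext{{\it Key words and phrases}. Orlicz-Hardy space, BMO, duality,
finite atomic decomposition, finite propagation speed.}}

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.} Let $L$ be a nonnegative self-adjoint operator with
Davies-Gaffney estimates on a doubling metric measure space $\X$, and let
$\omega$ be a concave Orlicz function of positive strictly lower type. Jiang and
Yang proved that the dual of the Orlicz-Hardy space $\HH$ is $\BMO$. We give a
short proof, under the same hypotheses and for the same range of $M$. It uses no
Carleson measure estimate, no resolvent characterization of BMO, no reproducing
formula for BMO functionals, and no Whitney or dyadic cubes. It also allows atoms
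of order $M$ itself in the pairing. The atomic and molecular characterizations of
$\HH$ follow.
\end{minipage}
\end{center}

\section{Introduction}

Fefferman's duality between $H^1$ and BMO has counterparts in which the Laplacian
is replaced by another operator $L$. Duong and Yan \cite{dy} obtained one under
pointwise heat kernel bounds. Without such bounds, Hardy spaces were developed by
Auscher, McIntosh and Russ \cite{amr} on manifolds and by Hofmann and Mayboroda
\cite{hm} for divergence form operators. For the latter operators, the dual of
$H^p_L$ was identified in \cite{hm} when $p=1$ and in \cite{hmm} when $p<1$.
Hofmann, Lu, Mitrea, Mitrea and Yan \cite{hlmmy} treated $p=1$ for nonnegative
self-adjoint operators with Davies-Gaffney estimates on doubling spaces.

In this last setting, Jiang and Yang \cite{jy} replaced $t^p$ by a concave
function $\omega$ of strictly lower type $p\in(0,1]$. Their main theorem
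\cite[Theorem 4.1]{jy} states that
$$(\HH)^*=\BMO\qquad\text{for all integers } M>\frac n2\Big(\frac1p-\frac12\Big),$$
where $n$ is the doubling exponent and $\rho(t)=t^{-1}/\omega^{-1}(t^{-1})$.
Besides the atomic decomposition of tent spaces, their proof needs four facts
about BMO: a characterization by resolvents, a Carleson measure estimate, a growth
estimate obtained with dyadic cubes, and a Calder\'on reproducing formula for the
pairing with atoms of sufficiently high order. The same scheme was later carried
over to Musielak-Orlicz functions in \cite{yy}.

We prove the theorem without any of these four facts. Its hard half is the bound
$|\la g,f\ra|\ls\|g\|_{\BMO}\|f\|_{\HH}$ for finite sums $f$ of atoms, and this
comes from two observations. First, the identity
\begin{equation}\label{1.1}
z=(1-e^{-z})\Big(z+\frac z{e^z-1}\Big)
\end{equation}
writes an atom for a ball of radius $r$ as $(I-e^{-r^2L})^Mh$ with $h$ rapidly
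decreasing. Hence $g$ is bounded on atoms directly by the definition of its norm.
Second, if the $L^2$ reproducing formula for $f$ is restricted to one large tent,
then the error is a small multiple of a \emph{single atom}. Its support condition
is automatic, so only two $L^2$ norms have to be estimated. Consequently $f$ has a
\emph{finite} atomic decomposition controlled by $\|f\|_{\HH}$, and $g$ can be
applied to it term by term.

Several ideas are borrowed. The example of Meyer and Bownik \cite{b} shows that
boundedness on atoms does not suffice by itself. The remedy of treating remainders
as atoms is that of Meda, Sj\"ogren and Vallarino \cite{msv} for
$H^1(\mathbb R^n)$. Closest to our approach are the finite \emph{molecular}
representations in \cite{hlmmy,hmm}, for $\omega(t)=t^p$; a molecular remainder,
however, must be estimated on every annulus. The identity \eqref{1.1} replaces a
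resolvent factorization of molecules from \cite{hm}, and functions such as
$(I-e^{-r^2L})^Mv$ are the building blocks in \cite{bz}. The construction of atoms
by finite propagation speed is from \cite{hlmmy}. The tent space decomposition is
due to Coifman, Meyer and Stein \cite{cms}, and on doubling spaces to Russ
\cite{r}. Our proof of it combines the half-density selection of Chang and
Fefferman \cite{cf} with a Vitali covering, as used by Amenta and Kemppainen
\cite{ak}.

Section 2 fixes the assumptions, and Section 3 gives the decomposition into tents.
Section 4 contains the two observations (Propositions \ref{p4.3} and \ref{p4.4})
and the duality (Theorem \ref{t4.1}). In Section 5, which is not needed for the
duality, we deduce the atomic and molecular characterizations
\cite[Theorem 5.1]{jy}. The other characterizations and the applications in
\cite{jy} are not considered. Beyond basic measure theory and spectral theory, we
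quote only the finite propagation speed of the wave equation and the Vitali
covering lemma.

We write $a\ls b$ for $a\le Cb$, where $C$ depends only on $\X$, $L$, $\omega$
and fixed parameters such as $M$ and $\epsilon$. Any further dependence is
displayed, as in $C(f)$. A function is \emph{supported} in $E$ if it vanishes
almost everywhere outside $E$, and $\chi_E$ is the indicator of $E$.

\section{Preliminaries}

\subsection{Metric measure spaces}

Let $(\X,d)$ be a metric space with a Borel regular measure $\mu$. Each open ball
$B=B(x_B,r_B)$ comes with a center and a radius, and $\lambda B=B(x_B,\lambda r_B)$.
With $V(x,r)=\mu(B(x,r))$, we assume that for some $n>0$,
\begin{equation}\label{2.1}
0<V(x,\lambda r)\le C\lambda^nV(x,r)<\infty\qquad(x\in\X,\ r>0,\ \lambda\ge1).
\end{equation}
Put $U_0(B)=B$ and $U_j(B)=2^jB\setminus2^{j-1}B$ for $j\ge1$, and fix a point
$x_0\in\X$. The space $\X_+=\X\times(0,\infty)$ carries the measure $d\mu\,dt/t$.
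We write $\|\cdot\|_2$ for the norm of either $L^2(\X)$ or $L^2(\X_+)$, and $G_t$
for $G(\cdot,t)$.

\subsection{Assumptions on the operator $L$}

\noindent{\bf Assumption (A).} $L$ is self-adjoint and nonnegative on $L^2(\X)$.

\medskip
\noindent{\bf Assumption (B).} There are $C,c>0$ such that, for all closed
$E,E'\subset\X$ and $t>0$,
$$\|\chi_{E'}e^{-tL}\chi_E\|_{L^2\to L^2}\le Ce^{-c\dist(E,E')^2/t}.$$

Taking closures extends this bound to all measurable sets. The two assumptions
imply finite propagation speed: there is $c_0>0$ such that
\begin{equation}\label{2.2}
\chi_{E'}\cos(\tau\sqrt L)\chi_E=0\quad\text{whenever } c_0|\tau|<\dist(E,E').
\end{equation}
See \cite[Theorem 2]{s}, \cite[Theorem 3.4]{cs} and \cite[Proposition 3.4]{hlmmy}.
We need the following standard consequences.

\begin{lem}\label{l2.1}
Let $\phi$ be an even Schwartz function on $\mathbb R$.

{\rm(i)} For all $s,t>0$,
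$\|\chi_{E'}\phi(t\sqrt L)\chi_E\|_{L^2\to L^2}\le C(\phi,s)(1+\dist(E,E')/t)^{-s}$.

{\rm(ii)} If $\widehat\phi$ is supported in $[-1/c_0,1/c_0]$ and
$\dist(E,E')\ge t$, then $\chi_{E'}\phi(t\sqrt L)\chi_E=0$.

{\rm(iii)} If $\phi(0)=0$, then $v\mapsto(\phi(t\sqrt L)v)_{t>0}$ is bounded from
$L^2(\X)$ to $L^2(\X_+)$, and the weak integral
$G\mapsto\int_0^\infty\phi(t\sqrt L)G_t\,\frac{dt}t$ is bounded from $L^2(\X_+)$
to $L^2(\X)$.
\end{lem}

\begin{proof}
We have $\phi(t\sqrt L)=\frac1{2\pi}\int\widehat\phi(\tau)\cos(t\tau\sqrt L)\,d\tau$.
By \eqref{2.2}, the norm in (i) is at most the integral of $|\widehat\phi|$ over
$|\tau|\ge\dist(E,E')/(c_0t)$. This gives (i) and (ii). Part (iii) follows from
$\int_0^\infty|\phi(t)|^2\frac{dt}t<\infty$, the spectral theorem and duality.
\end{proof}

\subsection{Orlicz functions}

\noindent{\bf Assumption (C).} The function $\omega:[0,\infty)\to[0,\infty)$ is
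continuous, strictly increasing and concave, $\omega(0)=0$, and for some
$p\in(0,1]$,
\begin{equation}\label{2.3}
t\,\omega(s)\le\omega(ts)\le t^p\omega(s)\qquad(s>0,\ 0<t\le1).
\end{equation}

The first inequality is just concavity. One may take for $p$ the largest
admissible exponent, which is the index $p_\omega$ of \cite{jy}. We call $q$ an
\emph{upper type} of $\omega$ if $\omega(ts)\le C(q)t^q\omega(s)$ for all $s>0$ and
$t\ge1$; then $q\ge p$. Let $p^+$ be the infimum of the upper types, and set
$$\kappa=n\Big(\frac1p-\frac12\Big),\qquad
\epsilon_0=n\Big(\frac1p-\frac1{p^+}\Big),\qquad
\rho(t)=\frac{t^{-1}}{\omega^{-1}(t^{-1})}.$$
Let $\Omega(u)=\int_\X\omega(|u|)\,d\mu$ and
$\|u\|_{L(\omega)}=\inf\{\lambda>0:\Omega(u/\lambda)\le1\}$. By concavity and
\eqref{2.3}, both $\Omega$ and $\|\cdot\|^p_{L(\omega)}$ are subadditive, and
$\Omega(u_m)\to0$ if and only if $\|u_m\|_{L(\omega)}\to0$.

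For a ball $B$, put
$$m_B=\omega^{-1}\Big(\frac1{\mu(B)}\Big),\qquad
\sigma(B)=\mu(B)^{1/2}\rho(\mu(B))=\frac1{\mu(B)^{1/2}m_B},\qquad
\omega_B(\lambda)=\mu(B)\,\omega(\lambda m_B).$$
If $B\subset B'$ and $A=\mu(B')/\mu(B)$, then $\omega(m_B)=A\,\omega(m_{B'})$.
Hence, for each upper type $q$,
\begin{equation}\label{2.4}
A^{-1/p}m_B\le m_{B'}\le A^{-1}m_B\qquad\text{and}\qquad m_{B'}\ls A^{-1/q}m_B.
\end{equation}
In particular,
\begin{equation}\label{2.5}
\sigma(B)\le\sigma(B')\ \text{ if } B\subset B',\qquad
\sigma(\lambda B)\ls\lambda^\kappa\sigma(B)\ \text{ if }\lambda\ge1.
\end{equation}
Given numbers $\lambda_j$ and balls $B_j$, let
$\Lambda=\inf\{\lambda>0:\sum_j\omega_{B_j}(|\lambda_j|/\lambda)\le1\}$. Each
$\omega_B$ is strictly increasing, satisfies \eqref{2.3} and has $\omega_B(1)=1$.
Thus $\lambda\le\omega_B(\lambda)$ whenever $\omega_B(\lambda)\le1$, and for $K\ge1$,
\begin{equation}\label{2.6}
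\sum_j\omega_{B_j}(|\lambda_j|)\le K\quad\Longrightarrow\quad
\sum_j|\lambda_j|\le\Lambda\le K^{1/p}.
\end{equation}

Assumptions (A), (B) and (C) are in force from now on.

\section{Decomposition into tents}

The tent over a ball $B$ is $\widehat B=\{(y,t)\in\X_+:d(y,x_B)+t<r_B\}$. Note
that $B(y,t)\subset B$ for $(y,t)\in\widehat B$. For a measurable $F$ on $\X_+$, let
$$\A F(x)=\Big(\iint_{d(x,y)<t}|F(y,t)|^2\,\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.$$
Since $V(x,t)\sim V(y,t)$ when $d(x,y)<t$, Fubini's theorem gives, for measurable
$E\subset\X$,
\begin{equation}\label{3.1}
\int_E(\A F)^2\,d\mu\sim\iint_{\X_+}|F(y,t)|^2\,
\frac{\mu(E\cap B(y,t))}{V(y,t)}\,\frac{d\mu(y)\,dt}t.
\end{equation}
In particular,
\begin{equation}\label{3.2}
\|\A F\|_2\sim\|F\|_2\qquad\text{and}\qquad
\|\A F\|_{L^2(\X\setminus B)}\ls\|F\|_{L^2(\X_+\setminus\widehat B)}.
\end{equation}

\begin{thm}\label{t3.1}
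Let $F\in L^2(\X_+)$ be supported in $\X\times(0,R]$ for some $R<\infty$. Then
there are countably many balls $B_j$ and disjoint measurable sets
$T_j\subset\widehat{B_j}$ such that $F$ is supported in $\bigcup_jT_j$ and, with a
constant independent of $R$,
$$\sum_j\omega_{B_j}\big(\sigma(B_j)\|F\chi_{T_j}\|_2\big)\ls\Omega(\A F).$$
\end{thm}

\begin{proof}
For $k\in\mathbb Z$, let $O_k=\{\A F>2^k\}$ and
$$D_k=\{(y,t):\ t\le R,\ \mu(O_k\cap B(y,t))>V(y,t)/2\}.$$
The sets $D_k$ decrease, and their intersection is empty because $\mu(O_k)\to0$ as
$k\to\infty$. If $t\le R$ and $(y,t)$ lies in no $D_k$, then $\A F$ vanishes on at
least half of $B(y,t)$. So \eqref{3.1} with $E=\{\A F=0\}$ shows that $F$ is
supported in $\bigcup_kD_k=\bigcup_k(D_k\setminus D_{k+1})$.

Fix $k$. The balls $B(y,t)$ with $(y,t)\in D_k$ have bounded radii. By the Vitali
lemma \cite[Theorem 1.2]{h}, they contain a disjoint subfamily $\{B(y_i,t_i)\}_i$
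such that each $B(y,t)$ meets some $B(y_i,t_i)$ with $t\le2t_i$. This subfamily is
countable, as $\mu$ is $\sigma$-finite. For such an $i$ we have $d(y,y_i)+t<5t_i$,
so the tents over the balls $B_{k,i}=B(y_i,5t_i)$ cover $D_k$. Moreover,
$$\sum_i\mu(B_{k,i})\ls\sum_iV(y_i,t_i)\le2\mu(O_k).$$
Partition $D_k\setminus D_{k+1}$ into measurable sets
$T_{k,i}\subset\widehat{B_{k,i}}$. If $(y,t)\in T_{k,i}$, then at least half of
$B(y,t)$ lies in $B_{k,i}\setminus O_{k+1}$. Hence, by \eqref{3.1},
$$\|F\chi_{T_{k,i}}\|_2^2\ls\int_{B_{k,i}\setminus O_{k+1}}(\A F)^2\,d\mu
\le4^{k+1}\mu(B_{k,i}).$$
Since $\omega_B(\sigma(B)\lambda)=\mu(B)\,\omega(\mu(B)^{-1/2}\lambda)$, the sum to
be estimated is at most a constant times
$$\sum_{k,i}\omega(2^k)\mu(B_{k,i})\ls\sum_k\omega(2^k)\mu(O_k)
=\int_\X\sum_{2^k<\A F(x)}\omega(2^k)\,d\mu(x)\ls\Omega(\A F),$$
where the last step uses \eqref{2.3}.
\end{proof}

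\section{Orlicz-Hardy spaces and their duals}

Fix an integer $M>\kappa/2=\frac n2(\frac1p-\frac12)$. For $f\in L^2(\X)$, let
$$Qf(y,t)=t^2Le^{-t^2L}f(y)\qquad\text{and}\qquad S_Lf=\A(Qf).$$
The operator $S_L$ is sublinear, and it is bounded on $L^2(\X)$ by Lemma
\ref{l2.1}(iii) and \eqref{3.2}. The definitions in this section are those of
\cite{jy}.

\begin{defn}
Let $\Ht$ consist of all $f$ in the $L^2$ closure of the range of $L$ for which
$\|f\|_{\HH}=\|S_Lf\|_{L(\omega)}$ is finite. Its completion is $\HH$.
\end{defn}

\begin{defn}
Let $B$ be a ball, $b\in\D(L^M)$ and $\epsilon>0$. The function $L^Mb$ is an
\emph{$(\omega,M)$-atom} for $B$ if, for $0\le k\le M$,
$$L^kb\text{ is supported in }B\qquad\text{and}\qquad
\|(r_B^2L)^kb\|_2\le r_B^{2M}\sigma(B)^{-1}.$$
It is an \emph{$(\omega,M,\epsilon)$-molecule} for $B$ if, for $0\le k\le M$ and $j\ge0$,
$$\|(r_B^2L)^kb\|_{L^2(U_j(B))}\le r_B^{2M}2^{-j\epsilon}\sigma(2^jB)^{-1}.$$
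\end{defn}

An atom is a molecule for every $\epsilon$. The linear span $\Hf M$ of the
$(\omega,M)$-atoms consists of all $L^Mb$ such that $b,Lb,\dots,L^Mb$ have bounded
support.

The next lemma serves twice: it bounds molecules, and it controls the remainder in
Proposition \ref{p4.3}.

\begin{lem}\label{l4.1}
Let $b\in\D(L^M)$, $r>0$ and $u=|L^Mb|+r^{-2M}|b|$. For every ball $B$ of radius $R$,
$$\|QL^Mb\|_{L^2(\X_+\setminus\widehat B)}\ls
(r/R)^{2M}\|u\|_2+\|u\|_{L^2(\X\setminus\frac12B)}.$$
\end{lem}

\begin{proof}
We have $(QL^Mb)_t=\min\{1,r/t\}^{2M}\phi(t\sqrt L)v$, where
$$(\phi(\xi),v)=(\xi^2e^{-\xi^2},\,L^Mb)\ \text{ for }t\le r,\qquad
(\phi(\xi),v)=(\xi^{2M+2}e^{-\xi^2},\,r^{-2M}b)\ \text{ for }t>r.$$
In both cases $|v|\le u$. By Lemma \ref{l2.1}(iii), the part of $v$ outside
$\frac12B$ contributes at most $C\|u\|_{L^2(\X\setminus\frac12B)}$. The slice
$E_t=\{y:(y,t)\notin\widehat B\}$ is at distance at least $R/4$ from $\frac12B$
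when $t\le R/4$. So Lemma \ref{l2.1}(i) gives, for all $t>0$,
$$\|\phi(t\sqrt L)(v\chi_{\frac12B})\|_{L^2(E_t)}\ls\min\{1,t/R\}^{2M+1}\|u\|_2.$$
It remains to note that
$\int_0^\infty(r/t)^{4M}\min\{1,t/R\}^{4M+2}\frac{dt}t\sim(r/R)^{4M}$.
\end{proof}

\begin{prop}\label{p4.1}
Let $\epsilon>\epsilon_0$, and let $\beta$ be an $(\omega,M,\epsilon)$-molecule for
$B$. Then $\Omega(\lambda S_L\beta)\ls\omega_B(\lambda)$ for all $\lambda\ge0$. In
particular, $\|\beta\|_{\HH}\ls1$.
\end{prop}

\begin{proof}
Write $\beta=L^Mb$ and define $u$ as in Lemma \ref{l4.1} with $r=r_B$. Summing over
annuli and using \eqref{2.5}, we get $\|u\|_2\ls\sigma(B)^{-1}$ and
$\|u\|_{L^2(\X\setminus2^{j-2}B)}\ls2^{-j\epsilon}\sigma(2^jB)^{-1}$ for $j\ge2$.
Thus \eqref{3.2} and Lemma \ref{l4.1}, both for the ball $2^{j-1}B$, give
$$\|S_L\beta\|_{L^2(U_j(B))}\ls2^{-2Mj}\sigma(B)^{-1}+2^{-j\epsilon}\sigma(2^jB)^{-1}.$$
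For $j=0,1$ this holds by the $L^2$ boundedness of $S_L$. Choose an upper type $q$
such that $\delta=\min\{2M-\kappa,\ \epsilon-n(1/p-1/q)\}$ is positive, and let
$A_j=\mu(2^jB)/\mu(B)\ls2^{jn}$. By \eqref{2.4},
$$\mu(2^jB)^{-1/2}\|S_L\beta\|_{L^2(U_j(B))}
\ls\big(2^{-2Mj}A_j^{-1/2}+2^{-j\epsilon}A_j^{-1/q}\big)m_B
\ls2^{-j\delta}A_j^{-1/p}m_B.$$
The Jensen and Cauchy-Schwarz inequalities on $2^jB$, followed by \eqref{2.3}, yield
$$\int_{U_j(B)}\omega(\lambda S_L\beta)\,d\mu
\ls\mu(2^jB)\,\omega\big(2^{-j\delta}A_j^{-1/p}\lambda m_B\big)
\le2^{-j\delta p}\omega_B(\lambda).$$
Now sum over $j$.
\end{proof}

\subsection{Finite decompositions into atoms}

Fix an even Schwartz function $\Phi\ge0$ with $\Phi(0)=1$ and $\widehat\Phi$
supported in $[-1/c_0,1/c_0]$; the square of the Fourier transform of a suitable
even bump function will do. Lemma \ref{l2.1}(ii) applies to every
$\xi^{2k}\Phi(\xi)$. Define
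$$\pi G=c_M\int_0^\infty(t^2L)^{M+1}\Phi(t\sqrt L)G_t\,\frac{dt}t,
\qquad\text{where}\quad
c_M\int_0^\infty\xi^{2M+4}\Phi(\xi)e^{-\xi^2}\,\frac{d\xi}\xi=1.$$
Then $\pi:L^2(\X_+)\to L^2(\X)$ is bounded. By the spectral theorem, $\pi Qf=f$ for
$f$ in the closure of the range of $L$.

\begin{lem}\label{l4.2}
Let $G\in L^2(\X_+)$ be supported in $\X\times(0,R]$, and put
$$b_G=c_M\int_0^\infty t^{2M}\,t^2L\Phi(t\sqrt L)G_t\,\frac{dt}t.$$
Then $b_G\in\D(L^M)$, $L^Mb_G=\pi G$, and $\|(R^2L)^kb_G\|_2\ls R^{2M}\|G\|_2$ for
$0\le k\le M$. If $G$ is supported in $\widehat B$, then these $L^kb_G$ are
supported in $B$, and $\pi G$ is $C\sigma(B)\|G\|_2$ times an $(\omega,M)$-atom for $B$.
\end{lem}

\begin{proof}
Testing against $\D(L^k)$ and using the self-adjointness of $L^k$, we get
$$(R^2L)^kb_G=c_MR^{2M}\int_0^R(t^2L)^{k+1}\Phi(t\sqrt L)
\big[(t/R)^{2(M-k)}G_t\big]\,\frac{dt}t.$$
Lemma \ref{l2.1}(iii) shows that the right side lies in $L^2(\X)$ and obeys the
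stated bound. If $G$ is supported in $\widehat B$, take $R=r_B$. Then $G_t$ is
supported at distance at least $t$ from $\X\setminus B$, and Lemma \ref{l2.1}(ii)
applies.
\end{proof}

Let $G\in L^2(\X_+)$ be supported in a tent, and take $T_j$ and $B_j$ from Theorem
\ref{t3.1}. By Lemma \ref{l4.2}, $\pi(G\chi_{T_j})=\lambda_j\alpha_j$, where
$\alpha_j$ is an atom for $B_j$ and $\lambda_j=C\sigma(B_j)\|G\chi_{T_j}\|_2$. Therefore
\begin{equation}\label{4.1}
\pi G=\sum_j\lambda_j\alpha_j\ \text{ in }L^2(\X),\qquad
\sum_j\omega_{B_j}(\lambda_j)\ls\Omega(\A G).
\end{equation}

\begin{prop}\label{p4.2}
The space $\Hf M$ is dense in $\HH$.
\end{prop}

\begin{proof}
If $f_m\to f$ in $L^2(\X)$, then $S_Lf_m\to S_Lf$ in $L^2(\X)$, so
$\Omega(S_Lf)\le\liminf_m\Omega(S_Lf_m)$ by Fatou's lemma. Applied to the partial
sums in \eqref{4.1}, this and Proposition \ref{p4.1} give
$$\Omega(S_L\pi G)\ls\Omega(\A G)$$
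for $G$ supported in a tent. The tents over $B=B(x_0,R)$ increase to $\X_+$ as
$R\to\infty$, so a second application extends the bound to all $G\in L^2(\X_+)$.

Now let $f\in\Ht$. Then $f_R=\pi(\chi_{\widehat B}Qf)$ is a multiple of an atom, and
$$\Omega(S_L(f-f_R))\ls\Omega\big(\A(\chi_{\X_+\setminus\widehat B}\,Qf)\big)\to0
\qquad(R\to\infty)$$
by dominated convergence, first in each cone with $S_Lf(x)<\infty$ and then on $\X$.
\end{proof}

\begin{prop}\label{p4.3}
Every $f\in\Hf M$ with $\|f\|_{\HH}\le1$ is a finite sum $\sum_j\lambda_j\alpha_j$,
where $\lambda_j\ge0$, each $\alpha_j$ is an $(\omega,M)$-atom for a ball $B_j$, and
$\sum_j\omega_{B_j}(\lambda_j)\ls1$. In particular, $\sum_j\lambda_j\ls1$.
\end{prop}

\begin{proof}
Write $f=L^Mb$ with $b,\dots,L^Mb$ supported in $B(x_0,r)$. For $R\ge2r$, let
$B=B(x_0,R)$ and $G=\chi_{\widehat B}Qf$. By Lemma \ref{l4.1},
$$\|Qf-G\|_2\le C(b,r)R^{-2M}.$$
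We claim that $f-\pi G$ is an atom for $B$ when $R$ is large. By Lemma \ref{l4.2},
it equals $L^Mw$ with $w=b-b_G$, and $w,\dots,L^Mw$ are supported in $B$. First,
$$\|(R^2L)^Mw\|_2=R^{2M}\|\pi(Qf-G)\|_2\le C(b,r).$$
Next, $F=\chi_{\{t\le R\}}Qf$ satisfies $b_F=\pi(\chi_{\{t\le R\}}Qb)$, because
$f=L^Mb$. Hence, by Lemma \ref{l4.2},
$$\|w\|_2\le\|b\|_2+\|b_F\|_2+\|b_{F-G}\|_2\ls\|b\|_2+R^{2M}\|Qf-G\|_2\le C(b,r).$$
As $z^{2k}\le1+z^{2M}$ for $z\ge0$, the spectral theorem gives
$\|(R^2L)^kw\|_2\le C(b,r)$ for all $0\le k\le M$. On the other hand,
$R^{2M}\sigma(B)^{-1}\to\infty$ by \eqref{2.5}, since $2M>\kappa$. This proves the claim.

Fix such an $R$ and apply \eqref{4.1} to $G$, noting that
$\Omega(\A G)\le\Omega(S_Lf)\le1$. With $G^J=\sum_{j>J}G\chi_{T_j}$, we have
$$f=\sum_{j\le J}\lambda_j\alpha_j+\pi G^J+(f-\pi G).$$
The function $G^J$ is supported in $\widehat B$, and $\|G^J\|_2\to0$. By Lemma
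\ref{l4.2}, $\pi G^J$ is also an atom for $B$ when $J$ is large. The last two terms
thus add only $2\omega_B(1)=2$ to $\sum_j\omega_{B_j}(\lambda_j)$. The final
assertion follows from \eqref{2.6}.
\end{proof}

\subsection{The dual space}

Let $B_0=B(x_0,1)$. For $\nu\in\D(L^M)$, put
$$[\nu]_\epsilon=\sup_{j\ge0}\ 2^{j\epsilon}\sigma(2^jB_0)
\sum_{k=0}^M\|L^k\nu\|_{L^2(U_j(B_0))}.$$
A \emph{test function} is a function $L^M\nu$ with $[\nu]_\epsilon<\infty$ for some
$\epsilon>\epsilon_0$. It is $[\nu]_\epsilon$ times an
$(\omega,M,\epsilon)$-molecule for $B_0$. Conversely, such a molecule for any ball
$B$ is a test function. This follows from \eqref{2.5}, since
$2^{j-l}B\subset2^jB_0\subset2^{j+l}B$ for a fixed $l$ and all large $j$.

Let $\MM$ be the space of linear functionals $g$ on the test functions such that
$$|\la g,L^M\nu\ra|\le C(g,\epsilon)[\nu]_\epsilon\qquad\text{for every }\epsilon>\epsilon_0.$$
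In the notation of \cite{jy}, this is
$\bigcap_{\epsilon>\epsilon_0}(\mathcal M_\omega^{M,\epsilon}(L))^*$. We use the
continuity of $g$ in the following form.

\begin{lem}\label{l4.3}
Let $g\in\MM$ and $\epsilon>\epsilon_0$. If $\sup_m[\nu_m]_\epsilon<\infty$ and
$L^k\nu_m\to L^k\nu$ in $L^2(\X)$ for $0\le k\le M$, then
$\la g,L^M\nu_m\ra\to\la g,L^M\nu\ra$.
\end{lem}

\begin{proof}
Clearly $[\nu]_\epsilon<\infty$. Let $\epsilon_0<\epsilon'<\epsilon$. The $j$-th
term in $[\nu_m-\nu]_{\epsilon'}$ tends to $0$ as $m\to\infty$, and it is
$O(2^{-j(\epsilon-\epsilon')})$ uniformly in $m$. So $[\nu_m-\nu]_{\epsilon'}\to0$.
\end{proof}

For $r>0$, let $P_r=(I-e^{-r^2L})^M$.

\begin{lem}\label{l4.4}
{\rm(i)} Let $\epsilon>0$. If $v\in L^2(\X)$ is supported in a ball $B$, then
$P_{r_B}v$ is $C\sigma(B)\|v\|_2$ times an $(\omega,M,\epsilon)$-molecule for $B$.

{\rm(ii)} Suppose that $\|h\|_{L^2(U_j(B_0))}=O(2^{-js})$ for every $s>0$. Then
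$P_rh$ is a test function, and $\la g,P_rh\ra=\sum_i\la g,P_r(h\chi_{E_i})\ra$ for
every $g\in\MM$ and every countable measurable partition $\{E_i\}$ of $\X$.
\end{lem}

\begin{proof}
We have $P_r=L^MW_r$ with $W_r=(\int_0^{r^2}e^{-\tau L}\,d\tau)^M$. For
$0\le k\le M$, the operator
$$r^{-2M}(r^2L)^kW_r=(I-e^{-r^2L})^k\Big(r^{-2}\int_0^{r^2}e^{-\tau L}\,d\tau\Big)^{M-k}$$
is an integral of $e^{-\tau L}$, $0\le\tau\le Mr^2$, against a measure of total
variation at most $2^M$. By Assumption (B), for every $s>0$,
\begin{equation}\label{4.2}
\|\chi_{E'}(r^2L)^kW_r\chi_E\|_{L^2\to L^2}\le C(s)\,r^{2M}(1+\dist(E,E')/r)^{-s}.
\end{equation}
Taking $E=B$, $E'=U_j(B)$ and $s=\epsilon+\kappa$, and using \eqref{2.5}, we get (i).

For (ii), let $|v|\le|h|$, and split $v$ into its parts inside and outside
$2^{j-2}B_0$. Then \eqref{4.2} gives
$\|L^kW_rv\|_{L^2(U_j(B_0))}\le C(h,r,s)2^{-js}$ for every $s$. Hence, for each
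$\epsilon$, $[W_rv]_\epsilon$ is bounded uniformly in $v$. Since the operators
$L^kW_r$ are bounded, Lemma \ref{l4.3} applies to
$\nu_m=W_r(h\chi_{E_1\cup\dots\cup E_m})$.
\end{proof}

By \eqref{4.2}, $[W_rv]_\epsilon\le C(r,B)\|v\|_2$ for $v$ supported in any fixed
ball $B$. So each $g\in\MM$ defines a function $P_rg$, square integrable on balls,
by $\int(P_rg)v\,d\mu=\la g,P_rv\ra$.

\begin{defn}
The space $\BMO$ consists of all $g\in\MM$ for which
$$\|g\|_{\BMO}=\sup_B\frac1{\rho(\mu(B))}
\Big(\frac1{\mu(B)}\int_B|P_{r_B}g|^2\,d\mu\Big)^{1/2}<\infty.$$
\end{defn}

Equivalently, $\|g\|_{\BMO}$ is the least constant such that
\begin{equation}\label{4.3}
|\la g,P_{r_B}v\ra|\le\|g\|_{\BMO}\,\sigma(B)\|v\|_2
\end{equation}
for all balls $B$ and all $v\in L^2(\X)$ supported in $B$.

\begin{prop}\label{p4.4}
If $g\in\BMO$ and $\alpha$ is an $(\omega,M)$-atom, then
$|\la g,\alpha\ra|\ls\|g\|_{\BMO}$.
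\end{prop}

\begin{proof}
Let $\alpha=L^Mb$ be an atom for $B$, and let $r=r_B$. The function
$\theta(\xi)=\xi^2/(e^{\xi^2}-1)$, with $\theta(0)=1$, is even and Schwartz. Raising
\eqref{1.1} to the power $M$ and substituting $z=r^2L$, we get
$$\alpha=P_rh,\qquad
h=r^{-2M}\sum_{k=0}^M\binom Mk\theta^{M-k}(r\sqrt L)\,(r^2L)^kb.$$
The term $k=M$ is $\alpha$ itself, and Lemma \ref{l2.1}(i) applies to the others.
So, for all measurable $E$ and all $s>0$,
\begin{equation}\label{4.4}
\|h\|_{L^2(E)}\le C(s)(1+\dist(E,B)/r)^{-s}\sigma(B)^{-1}.
\end{equation}

Let $\{x_i\}$ be a maximal $r$-separated subset of $\X$, and put $B_i=B(x_i,r)$ and
$d_i=1+d(x_i,x_B)/r$. At most $C\lambda^n$ indices satisfy $d_i\le\lambda$. Indeed,
the corresponding balls $\frac12B_i$ are disjoint subsets of $\lambda B$, and
$\mu(\lambda B)\le\mu(2\lambda B_i)\ls\lambda^n\mu(\frac12B_i)$. Also
$B_i\subset d_iB$, so $\sigma(B_i)\ls d_i^\kappa\sigma(B)$ by \eqref{2.5}.

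Partition $\X$ into measurable sets $E_i\subset B_i$. By Lemma \ref{l4.4}(ii),
\eqref{4.3}, and \eqref{4.4} with $s=\kappa+n+1$,
$$|\la g,\alpha\ra|\le\|g\|_{\BMO}\sum_i\sigma(B_i)\|h\|_{L^2(B_i)}
\ls\|g\|_{\BMO}\sum_id_i^{-n-1}\ls\|g\|_{\BMO},$$
as required.
\end{proof}

We can now prove the duality. Parts (i) and (ii) below contain
\cite[Theorem 4.1]{jy}. There it is assumed that
$\widetilde M>M+\frac n4+\frac N2(\frac1p-1)$, where $N\in[0,n]$ is a second volume
growth exponent. Part (iii) makes explicit that the correspondence is a bijection.

\begin{thm}\label{t4.1}
Assume \eqref{2.1}, {\rm(A)}, {\rm(B)} and {\rm(C)}, and let
$\widetilde M\ge M>\frac n2(\frac1p-\frac12)$ be integers. Then $(\HH)^*=\BMO$ with
equivalent norms. More precisely:

{\rm(i)} For $g\in\BMO$, the functional $f\mapsto\la g,f\ra$ on $\Hf{\widetilde M}$
has a unique extension $\ell_g\in(\HH)^*$, and $\|\ell_g\|\ls\|g\|_{\BMO}$.

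{\rm(ii)} For $\ell\in(\HH)^*$, the restriction $g$ of $\ell$ to the test functions
lies in $\BMO$, and $\|g\|_{\BMO}\ls\|\ell\|$. Moreover, $\ell(f)=\la g,f\ra$ for
every finite linear combination $f$ of $(\omega,M,\epsilon)$-molecules with
$\epsilon>n(1/p-1/p^+)$.

{\rm(iii)} The maps in {\rm(i)} and {\rm(ii)} are inverse to each other.
\end{thm}

\begin{proof}
(i) Let $f\in\Hf M$ with $\|f\|_{\HH}\le1$. Apply $g$ to the finite sum in
Proposition \ref{p4.3}. By Proposition \ref{p4.4},
$$|\la g,f\ra|\le\sum_j\lambda_j|\la g,\alpha_j\ra|\ls\|g\|_{\BMO}.$$
By Proposition \ref{p4.2}, $g|_{\Hf M}$ extends to some $\ell_g\in(\HH)^*$ with the
stated bound. The subspace $\Hf{\widetilde M}\subset\Hf M$ is also dense, by the
same proposition with $\widetilde M$ in place of $M$. This gives uniqueness.

(ii) By Proposition \ref{p4.1}, $\|L^M\nu\|_{\HH}\ls[\nu]_\epsilon$ for each
$\epsilon>\epsilon_0$. So $g$ is well defined and lies in $\MM$. If $v$ is supported
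in $B$, then Lemma \ref{l4.4}(i) and Proposition \ref{p4.1} give
$|\ell(P_{r_B}v)|\ls\|\ell\|\,\sigma(B)\|v\|_2$. In view of \eqref{4.3}, this is the
required bound. The last assertion holds because these molecules are test functions.

(iii) Both maps preserve the values on $\Hf M$, and these values determine an
element of $(\HH)^*$. It remains to show that any $g\in\MM$ vanishing on $\Hf M$ is
zero. Let $[\nu]_\epsilon<\infty$ with $\epsilon>\epsilon_0$. For $0<\delta\le1$ and
$m\in\mathbb N$, put
$$\nu_{\delta,m}=\Phi(\delta\sqrt L)(\nu\chi_{mB_0}),\qquad
\nu_\delta=\Phi(\delta\sqrt L)\nu.$$
By Lemma \ref{l2.1}(ii), the bounded operators $L^k\Phi(\delta\sqrt L)$ enlarge
supports by at most $\delta$. So $L^M\nu_{\delta,m}\in\Hf M$. These operators
connect only equal or adjacent annuli $U_j(B_0)$, whose weights in
$[\,\cdot\,]_\epsilon$ are comparable by \eqref{2.5}. Hence
$[\nu_{\delta,m}]_\epsilon\le C(\delta)[\nu]_\epsilon$. Likewise
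$[\nu_\delta]_\epsilon\ls[\nu]_\epsilon$ uniformly in $\delta$, because
$L^k\nu_\delta=\Phi(\delta\sqrt L)L^k\nu$. Also $\Phi(\delta\sqrt L)\to I$ strongly
as $\delta\to0$. Lemma \ref{l4.3}, applied first as $m\to\infty$ and then as
$\delta\to0$, gives $\la g,L^M\nu\ra=0$.
\end{proof}

\section{Atomic and molecular characterizations}

Let $M>\kappa/2$ and $\epsilon>\epsilon_0$. As in \cite{jy}, let
$H^M_{\omega,\mathrm{at}}(\X)$ consist of all sums $\sum_j\lambda_j\alpha_j$ that
converge in the norm of $(\BMO)^*$, where $\alpha_j$ is an $(\omega,M)$-atom for
$B_j$ and $\sum_j\omega_{B_j}(|\lambda_j|)<\infty$. Its quasi-norm is the infimum of
$\Lambda$ over all representations. Define $H^{M,\epsilon}_{\omega,\mathrm{mol}}(\X)$
in the same way with $(\omega,M,\epsilon)$-molecules. By Theorem \ref{t4.1}, the
formula $(\iota f)(g)=\ell_g(f)$ defines a bounded map $\iota:\HH\to(\BMO)^*$, which
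agrees on molecules with the pairing $\la g,f\ra$.

\begin{thm}\label{t5.1}
The map $\iota$ identifies $\HH$ with both $H^M_{\omega,\mathrm{at}}(\X)$ and
$H^{M,\epsilon}_{\omega,\mathrm{mol}}(\X)$, with equivalent quasi-norms.
\end{thm}

\begin{proof}
By Proposition \ref{p4.1} and the subadditivity of $\Omega$, a molecular series with
$\sum_j\omega_{B_j}(|\lambda_j|)<\infty$ converges in $\HH$, and its sum has
quasi-norm at most $C\Lambda$. Conversely, let $\|f\|_{\HH}=1$. By Proposition
\ref{p4.2}, $f=\sum_{m\ge0}f_m$ with $f_m\in\Hf M$ and $\|f_m\|_{\HH}\ls2^{-m}$. By
Proposition \ref{p4.3} and \eqref{2.3}, each $f_m$ has a finite atomic decomposition
with $\sum_j\omega_{B_{m,j}}(\lambda_{m,j})\ls2^{-mp}$. Together these form an atomic
series for $f$ with $\Lambda\ls1$.

It remains to show that $\iota$ is injective. Let $K=B(x_0,R)\times(1/R,R)$ with
$R>1$. A ball whose tent meets $K$ contains a ball of radius $1/R$ centered in
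$B(x_0,R)$. By \eqref{2.5}, $\sigma$ is bounded below on such balls. So Theorem
\ref{t3.1} for $\chi_KQf$, together with \eqref{2.6}, gives
$$\|Qf\|_{L^2(K)}\le C(K)\|f\|_{\HH}\qquad(f\in\Ht).$$
Thus $Q$ extends to a bounded map $\HH\to L^2(K)$. If $\iota f=0$, then by Theorem
\ref{t4.1} every element of $(\HH)^*$ vanishes at $f$, and so $Qf=0$ in every
$L^2(K)$. Take $f_m\in\Ht$ converging to $f$. After passing to a subsequence,
$Qf_m\to0$ almost everywhere on $\X_+$. By Fatou's lemma,
$\Omega(S_Lf_m)\le\liminf_l\Omega(S_L(f_m-f_l))$, which tends to $0$ as $m\to\infty$.
Hence $f=0$.
\end{proof}

\end{document}
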